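\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cn}{\mathcal{CN}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Cooperative Multiplexing with a Half Duplex Relay: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A relay placed near the source can raise the multiplexing gain of a wireless link. Nagpal, Pawar, Tse and Nikoli\'c gave a formula for the diversity-multiplexing tradeoff (DMT) of a network with a single-antenna source, a single-antenna half-duplex relay and a two-antenna destination, in which the source-relay SNR has exponent $\eta\ge1$. We show that this formula is too large at high rates when $\sqrt3<\eta<3$, and correct in every other case. We determine the DMT for all $\eta$ and all rates by a short, self-contained argument. Five explicit fading events give the upper bound. Markov's inequality and the concavity of one function give the matching lower bound. No joint density of correlated gains is computed, and no relay coding theorem is assumed.
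\end{abstract}

\section{Introduction}

Relays can make a fading link both more reliable and faster, and the diversity-multiplexing tradeoff \cite{ZT} measures the two benefits together. For a half-duplex relay, Yuksel and Erkip \cite{YE} showed that the cut-set bound determines the DMT. What remains is to evaluate that bound. This was done for single antennas in \cite{PAT}, and for single antennas with unequal link strengths in \cite{KOD}. Karmakar and Varanasi \cite{KV} treated any number of antennas with equal link strengths, using the joint eigenvalue law of three correlated Wishart matrices.

This paper concerns the network of Nagpal, Pawar, Tse and Nikoli\'c \cite{NPTN}, also studied in \cite{Nag}, which has two destination antennas and a strong source-relay link. The proof of the main theorem of \cite{NPTN} has three parts. It derives the joint density of correlated SNR exponents, states the solution of a nonconvex minimization without derivation, and cites a constant-gap coding theorem.

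\emph{That theorem is false as stated.} The stated solution overlooks a fade of the direct link, and this fade is the dominant error event for some parameters. Theorem~\ref{thm:main} gives the correct tradeoff in full. Corollary~\ref{cor:compare} recovers the formula of \cite{NPTN} in every case in which it is true. We know of no earlier correction.

Two ideas keep the proof short.
\begin{enumerate}
\item \emph{A single measure of fading:} We add up the fade depths of four independent gains. By Markov's inequality, the total exceeds $\delta$ with probability at most about $\rho^{-\delta}$. This replaces the joint density and Laplace's method.
\item \emph{Concavity of the rate:} Above multiplexing gain $1$, the rate under the best schedule is a concave function of three fade depths. It is therefore enough to fade one gain at a time. This replaces the nonconvex minimization, and the three choices of gain give the three terms of the answer.
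\end{enumerate}

Several ingredients come from earlier work. The splitting of the relay's channel into two components and the schedule $f=1/3$ are from \cite{NPTN}. The concavity step is the geometric idea behind Tuy's cut \cite{Tuy}, applied to the parallel sum of \cite{AD}. The cut-set argument is that of \cite{CE}. The relaying scheme and the division of its errors into two types are due to Avestimehr, Diggavi and Tse \cite{ADT}; see also \cite{OD}. We prove the forms of these facts that we need.

\section{System Model}\label{model}

The model is that of \cite{NPTN}. The source $S$ and relay $R$ have one antenna each, and the destination $D$ has two. At time $t=1,\dots,T$,
\begin{align*}
y_{R,t}&=\rho^{\eta/2}h_{sr}x_{S,t}+z_{R,t},\\
\ybf_{D,t}&=\sqrt\rho\,(\hbf_s x_{S,t}+\hbf_r x_{R,t})+\zbf_{D,t}.
\end{align*}
Here $\eta\ge1$ is the proximity gain. The noises and the five entries of $h=(h_{sr},\hbf_s,\hbf_r)$ are independent $\cn(0,1)$ variables, and $h$ is constant over the block. For every $h$, each transmitter has expected energy at most $T$ per block.

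At each time the relay either listens, in which case $x_{R,t}=0$, or transmits, in which case it does not observe $y_{R,t}$. We write $f$ for the fraction of time it listens. The destination knows $h$ and the source does not. The relay's schedule and operation may depend on all of $h$. This is the \emph{global} model, to which the main theorem of \cite{NPTN} refers. A relay that makes no use of $h$ is called \emph{blind}.

Logarithms are natural, $\rho>1$, and $L=\log\rho$. A family of codes indexed by $\rho$, with arbitrary block lengths, has multiplexing gain $r$ if its rate $\mathcal R$ satisfies $\mathcal R\to\infty$ and $\mathcal R/L\to r$. Its diversity gain is $\liminf(-\log P_e)/L$, where $P_e$ is averaged over messages, noise and fading. The DMT is the supremum of the diversity gains of such families.

\section{Diversity-Multiplexing Tradeoff}\label{results}

Put $r^*=2-1/\eta$. For $1<r\le r^*$ define
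\begin{align*}
d_1(r)&=\sqrt{(\eta-r)(\eta-r+4)}-(\eta+r-2),\\
d_2(r)&=\eta-\frac1{2-r},\qquad
d_3(r)=\frac{2\eta-\eta r-1}{\eta-r}.
\end{align*}

\begin{thm}\label{thm:main}
For every $\eta\ge1$, the DMT of the network of Section~\ref{model} is
\begin{equation}\label{eq:main}
d(r)=\begin{cases}
\min\{\eta+2,4\}-3r, & 0\le r\le1,\\
\min\{d_1(r),d_2(r),d_3(r)\}, & 1<r\le r^*,\\
0, & r>r^*.
\end{cases}
\end{equation}
For $r\le1$ it is achieved by a blind relay with $f=1/3$.
\end{thm}

The formula in \cite[Theorem III.1]{NPTN} agrees with \eqref{eq:main} for $r\le1$. For $1<r\le r^*$ it is $d_2$ when $\eta\le2$ and $d_3$ when $\eta\ge2$. In other words it is $\min\{d_2,d_3\}$, with $d_1$ missing.

\begin{cor}\label{cor:compare}
If $1\le\eta\le\sqrt3$ or $\eta\ge3$, the formula of \cite{NPTN} holds for all $0\le r\le r^*$. If $\sqrt3<\eta<3$, there is an $r_0\in(1,r^*)$ such that it fails exactly for $r_0<r<r^*$.
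\end{cor}

The proof is in the Appendix. The largest multiplexing gain is $r^*$ in all cases, as claimed in \cite{NPTN}.

For a concrete counterexample take $\eta=2$ and $r=47/36$. Then $d(r)=d_1(r)=1/2$, while \cite{NPTN} gives $14/25$. The cause is the event $\|\hbf_s\|^2\le\rho^{-1/4}$, whose probability has order $\rho^{-1/2}$. With the other gains typical, the two cuts carry at most $\frac34+\frac54f$ and $\frac74-f$ degrees of freedom. The best schedule is $f=4/9$, and it gives only $47/36$. The discrepancy can also be checked within \cite{NPTN}. In the notation used there, $(\alpha_1,\alpha_2,\alpha_{sr})=(\frac34,1,2)$ is in outage for every $f$ and has $s(\vec\alpha)=\frac12$.

The rest of this section proves the upper bound in Theorem~\ref{thm:main}. Sections~\ref{achieve} and~\ref{schedule} prove achievability.

\subsection{Cut Values}\label{cuts}

Let $G_1=\|\hbf_s\|^2$ and $G_2=|h_{sr}|^2$. Let $G_3$ and $G_4$ be the squared lengths of the components of $\hbf_r$ perpendicular and parallel to $\hbf_s$. These four variables are independent, by unitary invariance of $\hbf_r$. The first has density $ge^{-g}$ and the others have density $e^{-g}$. So for $0<t\le1$ and $j=2,3,4$,
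\begin{equation}\label{eq:tails}
\tfrac16t^2\le\Pr\{G_1\le t\}\le t^2,\quad
\tfrac13t\le\Pr\{G_j\le t\}\le t.
\end{equation}
With $\Hbf=[\hbf_s\ \hbf_r]$ we have $|\det\Hbf|^2=G_1G_3$. Define $A$, $B$ and $Q$ by
\begin{equation}\label{eq:ABQ}
\begin{aligned}
e^A&=1+\rho G_1,\\
e^B&=1+\rho G_1+\rho^\eta G_2,\\
e^Q&=\det(\Ibf+\rho\Hbf\Hbf^\dagger)\\
&=1+\rho(G_1+G_3+G_4)+\rho^2G_1G_3.
\end{aligned}
\end{equation}
The values of the cuts around $S$ and around $D$, and the best minimum cut, are
\begin{gather*}
I_S(f)=fB+(1-f)A,\qquad I_D(f)=fA+(1-f)Q,\\
C=\max_{0\le f\le1}\min\{I_S(f),I_D(f)\}.
\end{gather*}
Note that $C\le\min\{B,Q\}$ and that $C$ is nondecreasing in $A$, $B$ and $Q$. Adding a constant to all three adds the same constant to $C$.

For $(u,v,w)$ in the box $\mathcal K=[0,1]\times[0,\eta-1]\times[0,1]$, let $\psi(u,v,w)$ be the value of $C/L$ when
\begin{equation}\label{eq:nominal}
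(A,B,Q)=(1-u,\ \eta-v,\ 2-u-w)\,L.
\end{equation}
Put $x=\eta-1+u-v\ge0$ and $y=1-w\ge0$. Then, reading $0/0$ as $0$,
\begin{align*}
\psi&=1-u+\max_f\min\{fx,(1-f)y\}\\
&=1-u+\frac{xy}{x+y}\\
&=1-u+\min_{0\le\lambda\le1}\{\lambda^2x+(1-\lambda)^2y\}.
\end{align*}
The last line is a minimum of affine functions, so \emph{$\psi$ is concave on $\mathcal K$}.

Suppose $\eta>1$. On the three edges of $\mathcal K$ that leave the origin,
\begin{align*}
\psi(u,0,0)&=2-u-\frac1{\eta+u},\\
\psi(0,v,0)&=2-\frac1{\eta-v},\\
\psi(0,0,w)&=2-\frac{1+(\eta-2)w}{\eta-w}.
\end{align*}
Each of these decreases strictly, from $r^*$ at the origin to at most $1$ at the far end. So for $1<r\le r^*$ each edge contains exactly one point at which $\psi=r$. Solving one quadratic and two linear equations shows that these points are
\begin{equation}\label{eq:points}
p_1=(\tfrac12d_1,0,0),\quad p_2=(0,d_2,0),\quad p_3=(0,0,d_3).
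\end{equation}

\subsection{Cut-Set DMT Upper Bound}

\begin{lem}\label{lem:fano}
For any code of rate $\mathcal R$ and any $h$, the probability of correct decoding given $h$ is at most $(C+7)/\mathcal R$.
\end{lem}

\begin{IEEEproof}
Fix $h$, and hence $f$. Consider a channel $Y_t=\Mbf_tX_t+Z_t$ with at most three outputs, whose unit white Gaussian noise is independent of the input sequence. Let $\Kbf_t=\E X_tX_t^\dagger$, and suppose $\sum_t\operatorname{tr}\Kbf_t\le2T$. Gaussian vectors maximize entropy, and
\[
\Ibf+\Mbf_t\Kbf_t\Mbf_t^\dagger\preceq(1+\operatorname{tr}\Kbf_t)(\Ibf+\Mbf_t\Mbf_t^\dagger).
\]
Hence $I(X;Y)\le\sum_t\log\det(\Ibf+\Mbf_t\Mbf_t^\dagger)+6T$.

Apply this first to the channel from $(x_S,x_R)$ to $\ybf_D$. The sum is then $TI_D(f)$. Apply it next to the channel from $x_S$ to $(y_R,\ \ybf_D-\sqrt\rho\,\hbf_rx_R)$, with $y_R$ present only at listening times. The sum is then $TI_S(f)$. This second output determines $\ybf_D$, because $x_R$ is a function of $y_R$.

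So $\ybf_D$ carries at most $T(C+6)$ nats about the message. Fano's inequality finishes the proof.
\end{IEEEproof}

For $u,v,w,z\ge0$, the event
\[
G_1\le\rho^{-u},\quad G_2\le\rho^{-v},\quad G_3\le\rho^{-w},\quad G_4\le\rho^{-z}
\]
has probability at least $\rho^{-(2u+v+w+z)}/162$, by \eqref{eq:tails}. We use five such events.
\[
\begin{array}{c|c|c}
\text{range}&(u,v,w,z)&2u+v+w+z\\ \hline
0\le r\le1&(1-r,\ \eta-r,\ 0,\ 0)&\eta+2-3r\\
0\le r\le1&(1-r,\ 0,\ 1,\ 1-r)&4-3r\\
1<r\le r^*&(p_i,\ 0),\ \ i=1,2,3&d_i(r)
\end{array}
\]
By \eqref{eq:ABQ}, the first row gives $e^B\le3\rho^r$ and the second gives $e^Q\le5\rho^r$. In the last row $v\le\eta-1$ and $u+w\le1$, so
\[
e^A\le2\rho^{1-u},\quad e^B\le3\rho^{\eta-v},\quad e^Q\le5\rho^{2-u-w}.
\]
Comparing with \eqref{eq:nominal} gives $C\le\psi(p_i)L+\log5$. Thus $C\le rL+\log5$ on all five events. With $d(r)$ denoting the right side of \eqref{eq:main}, we obtain
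\begin{equation}\label{eq:lower}
\Pr\{C\le rL+\log5\}\ge\rho^{-d(r)}/162,\quad 0\le r\le r^*.
\end{equation}

Now take a family of codes with multiplexing gain $r\in(0,r^*]$, and let $0\le r'<r$. On the event $C\le r'L+\log5$, Lemma~\ref{lem:fano} keeps the probability of correct decoding bounded away from $1$ as $\rho\to\infty$. By \eqref{eq:lower}, the diversity gain is at most $d(r')$. Letting $r'\uparrow r$ gives the bound $d(r)$. The same argument applies to $r=0$ with $r'=0$, since $\mathcal R\to\infty$, and to $r>r^*$ with $r'=r^*$.

\section{Achievability: Relaying Scheme}\label{achieve}

The next lemma is a form of the quantize-map-and-forward theorem of \cite{ADT}. With one relay, it follows from a single Gaussian integral.

\begin{lem}\label{lem:code}
For any $\rho$, any $\mathcal R,\epsilon>0$ and any measurable schedule $f=f(h)$, there is a code with $\lceil e^{T\mathcal R}\rceil$ messages, for some $T$, such that
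\[
P_e\le\Pr\{\min\{I_S(f),I_D(f)\}\le\mathcal R+14\}+\epsilon.
\]
The relay uses $h$ only through $f$.
\end{lem}

\subsection{Description of the Scheme}

Give each message $m$ a word $x_S(m)\in\mathbb C^T$. For each $k\le T$, give each Gaussian-integer vector $q\in\mathbb Z[i]^k$ a word $x_R(q)\in\mathbb C^T$ whose first $k$ entries are zero. All other entries of all words are drawn independently from $\cn(0,\frac12)$.

The relay listens to the first $k=\lfloor fT\rfloor$ symbols and rounds each to the nearest Gaussian integer. This produces a vector $q_0$, and the relay sends $x_R(q_0)$. A transmitter whose word has energy above $T$ stays silent instead. This has probability $o(1)$ as $T\to\infty$, so we may ignore it below.

The destination forms $\Delta(m,q)=\Delta_R+\Delta_D$, where
\begin{align*}
\Delta_R&=\sum_{t\le k}|q_t-\rho^{\eta/2}h_{sr}x_{S,t}(m)|^2,\\
\Delta_D&=\sum_{t\le T}\|\ybf_{D,t}-\sqrt\rho\,(\hbf_sx_{S,t}(m)+\hbf_rx_{R,t}(q))\|^2.
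\end{align*}
It outputs $m$ if $m$ is the only message with $\Delta(m,q)\le6T$ for some $q\in\mathbb Z[i]^k$.

\subsection{Proof of Lemma~\ref{lem:code}}

Fix $h$ and let $m_0$ be the message sent. Each rounding error has squared modulus at most $\frac12$, so
\[
\Delta(m_0,q_0)\le T+2\|z_R\|^2+\|\zbf_D\|^2.
\]
The right side has mean at most $5T$. By the law of large numbers, it is at most $6T$ with probability $1-o(1)$.

Let $m\ne m_0$. Condition on the noises and on the two words actually sent. The words $x_S(m)$ and $x_R(q)$, $q\ne q_0$, remain independent with their original laws. By Markov's inequality, $m$ passes the test with probability at most
\[
e^{12T}\sum_q\E\,e^{-2\Delta(m,q)}.
\]
For $X\sim\cn(0,\frac12\Ibf)$ and any fixed $\Mbf$ and $\ybf$, completing the square gives
\begin{equation}\label{eq:gauss}
\E\,e^{-2\|\ybf-\Mbf X\|^2}\le1/\det(\Ibf+\Mbf\Mbf^\dagger).
\end{equation}

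\emph{The term $q=q_0$.} Apply \eqref{eq:gauss} with $X=x_S(m)$. The term is at most $e^{-kB-(T-k)A}$.

\emph{The terms $q\ne q_0$.} Fix $x_S(m)$. The average of $e^{-2\Delta_D}$ over $x_R(q)$ is the same for all these $q$, and $\Delta_R$ does not involve $x_R(q)$. For real $s$, bounding a unimodal sum by its maximum plus its integral gives
\[
\sum_{n\in\mathbb Z}e^{-2(n-s)^2}\le1+\sqrt{\pi/2}<e.
\]
Hence $\sum_qe^{-2\Delta_R}\le e^{2T}$. Now apply \eqref{eq:gauss} to $\Delta_D$, with $X$ consisting of $x_S(m)$ and the random entries of $x_R(q)$. These terms sum to at most $e^{2T}e^{-kA-(T-k)Q}$.

A union bound over $m$ shows that the error probability given $h$, averaged over codebooks, is at most
\[
o(1)+2\exp\bigl(T\,[\mathcal R+14-\min\{I_S(\tfrac kT),I_D(\tfrac kT)\}]\bigr).
\]
This tends to $0$ whenever $\min\{I_S(f),I_D(f)\}>\mathcal R+14$. Average over $h$ and use bounded convergence. For large $T$, the bound of the lemma holds on average over codebooks, and hence for some fixed choice of them. \hfill$\blacksquare$

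\section{Achievability: Listen-Transmit Schedule}\label{schedule}

It remains to choose $f$ and bound the probability in Lemma~\ref{lem:code}. Define the random fade depths
\[
(u,v,w,z)=\bigl((-\log G_j)^+/L\bigr)_{j=1}^4
\]
and their weighted total $\Sigma=2u+v+w+z$.

By \eqref{eq:tails}, each of the independent variables $\rho^{2u},\rho^v,\rho^w,\rho^z$ exceeds $t\ge1$ with probability at most $1/t$. For $0<\theta<1$, each therefore has $\theta$th moment at most $1/(1-\theta)$. Markov's inequality gives, for all $\delta$,
\begin{equation}\label{eq:markov}
\Pr\{\Sigma>\delta\}\le(1-\theta)^{-4}\rho^{-\theta\delta}.
\end{equation}
Keeping single terms in \eqref{eq:ABQ} gives
\begin{equation}\label{eq:terms}
\begin{aligned}
A&\ge(1-u)L, & B&\ge(\eta-v)L,\\
Q&\ge(2-u-w)L,\quad & Q&\ge(1-z)L.
\end{aligned}
\end{equation}
We show next that a small total depth guarantees a large rate.

\subsection{Blind Scheduling for Low Rates}

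Take $f=1/3$. Then \eqref{eq:terms} gives
\begin{align*}
3I_S(f)&=2A+B\ge(\eta+2-\Sigma)L,\\
3I_D(f)&=A+Q+Q\ge(4-\Sigma)L,
\end{align*}
where the second line uses each of the two bounds on $Q$ once. So for every $r\ge0$,
\begin{equation}\label{eq:low}
\Sigma\le\min\{\eta+2,4\}-3r\ \Longrightarrow\ \min\{I_S,I_D\}\ge rL.
\end{equation}

\subsection{Global Scheduling for High Rates}

Let $1<r<r^*$. Take $f=(Q-A)/(B+Q-2A)$, which equalizes the cuts and so attains $C$. If $\Sigma\le\min_id_i(r)$, then
\[
\frac{2u}{d_1}+\frac v{d_2}+\frac w{d_3}\le1.
\]
Thus $(u,v,w)$ is a convex combination of the origin and the points $p_1,p_2,p_3$ of \eqref{eq:points}. All four points lie in $\mathcal K$ and have $\psi\ge r$. By concavity, $\psi(u,v,w)\ge r$. Also $C\ge\psi(u,v,w)L$, by \eqref{eq:terms} and \eqref{eq:nominal}. Therefore
\begin{equation}\label{eq:high}
\Sigma\le\min_id_i(r)\ \Longrightarrow\ \min\{I_S,I_D\}\ge rL.
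\end{equation}

\subsection{Completion of the Proof}

For $r\ge r^*$ we have $d(r)=0$ and there is nothing to achieve. For $r<r^*$, apply Lemma~\ref{lem:code} with $\mathcal R=rL+\sqrt L$ and $\epsilon=\rho^{-4}$. Use the blind schedule if $r\le1$ and the global schedule otherwise.

Fix $r'\in(r,r^*)$, so that $\mathcal R+14<r'L$ for large $\rho$. Let $\delta$ be the threshold on $\Sigma$ in \eqref{eq:low} or \eqref{eq:high} respectively, evaluated at $r'$. By \eqref{eq:markov},
\[
P_e\le(1-\theta)^{-4}\rho^{-\theta\delta}+\rho^{-4}.
\]
Letting $\theta\uparrow1$ and $r'\downarrow r$ shows that the diversity gain is at least $d(r)$. This proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

\appendices

\section{Proof of Corollary~\ref{cor:compare}}

At $r=r^*$ both formulas give $0$, so only $\eta>1$ and $1<r<r^*$ need attention. Put $\mu=(\eta-2)^+$. The value claimed in \cite{NPTN} is
\[
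\delta=\min\{d_2,d_3\}=\frac{2\eta-\eta r-1}{2+\mu-r}.
\]
Equivalently, $2-r=(1+\mu\delta)/(\eta-\delta)$. As $r$ increases from $1$ to $r^*$, the value $\delta$ decreases from $\delta_1=\min\{\eta-1,1\}$ to $0$.

The claimed value is wrong exactly when $d_1(r)<\delta$. Since $\psi(u,0,0)$ is strictly decreasing, this means $\psi(\delta/2,0,0)<r$, that is,
\begin{equation}\label{eq:fail}
\frac\delta2+\frac2{2\eta+\delta}>\frac{1+\mu\delta}{\eta-\delta}.
\end{equation}
Subtract $1/\eta$ from both sides and multiply by $\eta/\delta$. The condition becomes
\[
g(\delta):=\frac1{2\eta+\delta}+\frac{1+\mu\eta}{\eta-\delta}<\frac\eta2.
\]
The function $g$ is strictly increasing on $[0,\delta_1]$, because $\eta-\delta<2\eta+\delta$. We check the two endpoints.

At $\delta=\delta_1$ the right side of \eqref{eq:fail} equals $1$. Since $\eta\ge1+\delta_1$ and $0<\delta_1\le1$, the left side is at most
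\[
\frac{\delta_1}2+\frac2{2+3\delta_1}=1-\frac{\delta_1(4-3\delta_1)}{2(2+3\delta_1)}<1.
\]
So $g(\delta_1)>\eta/2$.

At $\delta=0$, we have $g(0)<\eta/2$ exactly when $\eta^2>3+2\mu\eta$. For $\eta\le2$ this says $\eta>\sqrt3$. For $\eta\ge2$ it says $(\eta-1)(\eta-3)<0$.

Thus \eqref{eq:fail} never holds unless $\sqrt3<\eta<3$. In that range it holds exactly for $0<\delta<\delta_0$, where $\delta_0$ is the unique root of $g=\eta/2$ in $(0,\delta_1)$. This proves the corollary, with
\[
r_0=2-\frac{1+\mu\delta_0}{\eta-\delta_0}.
\]
For example, $\eta=2$ gives $\delta_0=\sqrt3-1$ and $r_0=(9-\sqrt3)/6\approx1.21$, while $r^*=1.5$. \hfill$\blacksquare$

\end{document}
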